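\documentclass[twoside,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\let\theta\vartheta
\let\eps\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}

\begin{document}

\title{Constrained evolution by time splitting:\\[0.2cm]
a short proof for a quasilinear parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colli, Gilardi and Sprekels proved that a sufficiently large multiple of the subdifferential of the distance function, used as a feedback in a possibly degenerate quasilinear parabolic equation, drives a solution into a convex set of obstacle type in finite time and keeps it there. We give a short, self-contained proof of this theorem, including the existence of the solution. The source, the feedback and the diffusion act in turn on small time steps, so that the feedback becomes an explicit move toward the convex set. The same argument covers the uniformly parabolic and the degenerate case, and it does not need the higher integrability of the data previously required in the latter.
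\end{abstract}

\section{Introduction}
\label{INTRO}

In sliding mode control, a discontinuous feedback brings the state of a system onto a prescribed set in finite time and holds it there. For parabolic problems, results of this kind are available for phase field systems \cite{BCGMR,CM} and, in connection with time optimal control, for abstract evolution equations~\cite{Mar}. The targets in these papers are single states or affine manifolds.

Colli, Gilardi and Sprekels \cite{CGS} took a closed convex set $K\subset L^2(\Omega)$ as the target. They studied the inclusion
\begin{equation}
  \partial_t\theta-\operatorname{div}\bigl(\kappa(\theta)\nabla\theta\bigr)
  +\rho\,\partial d_K(\theta)\ni f
  \quad\text{in }\Omega\times(0,T)
  \label{incl}
\end{equation}
with no-flux boundary conditions, where $d_K$ is the distance from $K$ and $\kappa\geq0$ may vanish. Their main theorem concerns sets of obstacle or double-obstacle type. If $\rho$ exceeds $\rho^*:=\|f\|_{L^\infty(0,T;L^2(\Omega))}$, it provides a solution that approaches $K$ with speed at least $\rho-\rho^*$ and never leaves $K$ once it has arrived.

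The proof in \cite{CGS} is the only one we know of. It starts from a regularization with two parameters, which is solved by combining the theory of quasilinear parabolic equations with Schauder's theorem. The Moreau--Yosida regularization of $d_K$ is computed from the Fr\'echet differentiability of the distance. The degenerate case is treated separately, through an $L^p$ estimate with $p>2$ that requires more of the data. The conclusion then comes from a lemma on differential inequalities and from a study of the approximate reaching times.

We replace these steps by one recursion. On a time step of length $h$, we first add the source, which increases $d_K$ by at most $\rho^*h$. Next, we move straight toward $K$ by the length $\rho h$, stopping if $K$ is met. Finally, we perform an implicit diffusion step, which does not increase~$d_K$. Hence
\begin{equation*}
  d_K(\theta_n)\leq\bigl(d_K(\theta_{n-1})-(\rho-\rho^*)h\bigr)^+,
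\end{equation*}
which is already the discrete form of the theorem. The same bookkeeping, applied to the distance from the sets $\{v:|v|\leq m\}$, controls the large values of $\theta_n$. Together with one energy estimate, this makes a subsequence of the discrete solutions converge in $L^2(\Omega)$ uniformly in time, whether or not $\kappa$ vanishes. The only equation to be solved is the Euler equation of a coercive convex functional, and no result on parabolic equations is used.

The ingredients have well-known origins. Alternating the parts of an evolution is the idea of Trotter's product formula~\cite{Tro}, and our second step is a version with bounded speed of Moreau's catching-up step~\cite{Mor}. It is the proximal map of $\rho h\,d_K$, whose formula can be found in \cite[Prop.~2.8]{CP}. Exact reaching under implicit discretization of a sliding mode feedback is known from \cite{AB}; see \cite{MCB} for the link with proximal and splitting algorithms, and \cite{Hri} for the use of an implicit scheme in steering a diffusion equation to a single state by a different feedback. Our estimate for the diffusion step is of the classical type of~\cite{BS}. Its test function, the perturbation of $\kappa$ by a small constant, and the energy estimate all have continuous-time counterparts in~\cite{CGS}. Uniform-in-time convergence of schemes for degenerate equations without this feedback was obtained by another method in~\cite{DE}. Our contribution is to combine these ideas into a proof for~\eqref{incl}; no statement from these papers is assumed.

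Section~\ref{STATEMENT} contains the precise result. The scheme is set up in Section~\ref{APPROX}, and its convergence to a solution is shown in Section~\ref{EXIST}. The proof is completed in Section~\ref{GOAL}. The elementary properties of the feedback step are checked in the Appendix.

\section{Statement of the problem and results}
\label{STATEMENT}

Let $\Omega\subset\R^d$ be bounded, open and smooth, let $T>0$, and put $H:=L^2(\Omega)$ and $V:=H^1(\Omega)$, with the usual embeddings $V\subset H\subset V^*$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of both $H$ and $H^d$. The assumptions are the following:
\begin{align}
  &\kappa:\R\to[0,+\infty)\ \text{is continuous and bounded},
  \label{hpkappa}\\
  &G(r):=\textstyle\int_0^r\kappa(s)\,ds\ \text{is strictly increasing on }\R,
  \label{hpG}\\
  &K:=\{v\in H:\ v\in I\text{ a.e.\ in }\Omega\},\ \text{with $I$ a nonempty closed interval},
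  \label{hpK}\\
  &\theta_0\in V,\qquad f\in L^\infty(0,T;H),\qquad \rho^*:=\|f\|_{L^\infty(0,T;H)}.
  \label{hpdata}
\end{align}
Intervals may be unbounded or reduce to a point. We denote by $P_K$ the projection of $H$ onto $K$, by $d_K(v):=\|v-P_Kv\|$ the distance from $K$, and by $\partial d_K$ its subdifferential in~$H$. As in~\cite{CGS}, a \emph{solution} is a triplet $(\theta,u,\sigma)$ with
\begin{equation}
\begin{gathered}
  \theta\in H^1(0,T;V^*)\cap L^\infty(0,T;H),\qquad
  u\in H^1(0,T;H)\cap L^\infty(0,T;V),\\
  \sigma\in L^\infty(0,T;H),
\end{gathered}
\label{reg}
\end{equation}
such that
\begin{align}
  &\langle\partial_t\theta,v\rangle+(\nabla u,\nabla v)+\rho(\sigma,v)=(f,v)
  \quad\text{a.e.\ in $(0,T)$, for all }v\in V,
  \label{eq}\\
  &u=G(\theta)\quad\text{and}\quad\sigma\in\partial d_K(\theta)
  \quad\text{a.e.\ in }(0,T),
  \label{rel}\\
  &\theta(0)=\theta_0.
  \label{init}
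\end{align}

\begin{theorem}
\label{Main}
Assume \eqref{hpkappa}--\eqref{hpdata}, let $\rho>\rho^*$, and put $\delta:=\rho-\rho^*$. Then problem \eqref{eq}--\eqref{init} has a solution such that $\theta\in C^0([0,T];H)$ and
\begin{equation}
  d_K(\theta(t))\leq\bigl(d_K(\theta(s))-\delta(t-s)\bigr)^+
  \quad\text{for }0\leq s\leq t\leq T.
  \label{decay}
\end{equation}
This solution has the following properties.
\begin{itemize}
\item[$i)$] If $\theta_0\in K$, then $\theta(t)\in K$ for all $t\in[0,T]$.
\item[$ii)$] If $\theta_0\notin K$, there is $T^*\in(0,T]$ with $T^*\leq d_K(\theta_0)/\delta$ such that
\begin{equation}
  \frac d{dt}\,d_K(\theta(t))\leq-\delta\quad\text{in }\mathcal D'(0,T^*),
  \label{distr}
\end{equation}
$d_K(\theta(\cdot))$ is strictly decreasing on $[0,T^*]$, and $\theta(t)\in K$ whenever $T^*<t\leq T$.
\end{itemize}
\end{theorem}

In particular, $K$ is reached before the time $T$ if $\rho>\rho^*+d_K(\theta_0)/T$. The main theorem of \cite{CGS} asserts the existence of a solution with the properties $i)$ and $ii)$ under one further hypothesis: either $\inf\kappa>0$, or $\theta_0\in L^p(\Omega)$ and $f\in L^1(0,T;L^p(\Omega))$ for some $p>2$. It is therefore contained in Theorem~\ref{Main}.

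Some notation will be needed. For a nonempty closed interval $J$, let $p_J$ be the projection of $\R$ onto~$J$. For $v\in H$ and $m>0$, we put
\begin{equation*}
  d_J(v):=\|v-p_J(v)\|
  \quad\text{and}\quad
  e_m(v):=d_{[-m,m]}(v)=\|(|v|-m)^+\|.
\end{equation*}
These functions are $1$-Lipschitz on $H$. Note that $P_Kv=p_I(v)$, so that $d_K=d_I$. The letter $c$ denotes constants that depend on the data and on $\rho$, but not on the time step.

\section{Approximation}
\label{APPROX}

For an integer $N\geq1$, let $h:=T/N$, $t_n:=nh$ and $G_h(r):=G(r)+hr$. Thus
\begin{equation}
  G_h(0)=0\quad\text{and}\quad h\leq G_h'\leq L:=\sup\kappa+T.
  \label{Gh}
\end{equation}
Starting from $\theta_0$, and writing $u_n:=G_h(\theta_n)$ for $n\geq0$, we determine $y_n,z_n,\sigma_n\in H$ and $\theta_n\in V$ for $n=1,\dots,N$ by
\begin{align}
  &y_n:=\theta_{n-1}+\int_{t_{n-1}}^{t_n}f(t)\,dt,
  \label{source}\\
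  &z_n:=y_n-\rho h\,\sigma_n,
  \quad\text{where}\quad
  \sigma_n:=\frac{y_n-P_Ky_n}{\max\{\rho h,d_K(y_n)\}},
  \label{feedback}\\[1mm]
  &(\theta_n,v)+h(\nabla u_n,\nabla v)=(z_n,v)\quad\text{for all }v\in V.
  \label{diffusion}
\end{align}
Our first lemma describes the move \eqref{feedback} along the segment from $y_n$ to $P_Ky_n$. It is verified in the Appendix.

\begin{lemma}
\label{Feedback}
For any $y_n\in H$, the elements defined in \eqref{feedback} satisfy
\begin{equation*}
  \|\sigma_n\|\leq1,\qquad
  d_K(z_n)=(d_K(y_n)-\rho h)^+,\qquad
  \sigma_n\in\partial d_K(z_n).
\end{equation*}
Moreover, $d_J(z_n)\leq d_J(y_n)$ for every closed interval $J$ that meets~$I$.
\end{lemma}

The second lemma shows, in particular, that the recursion is well defined.

\begin{lemma}
\label{Diffusion}
For any $z_n\in H$, equation \eqref{diffusion} has a solution $\theta_n\in V$, and $d_J(\theta_n)\leq d_J(z_n)$ for every nonempty closed interval~$J$.
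\end{lemma}

\begin{proof}
Let $B(r):=\int_0^rG_h^{-1}(s)\,ds$, so that $1/L\leq B''\leq1/h$. The functional
\begin{equation*}
  v\mapsto\int_\Omega B(v)+\frac h2\,\|\nabla v\|^2-(z_n,v)
\end{equation*}
is convex, coercive and of class $C^1$ on $V$. It has a minimizer $u_n$, and its Euler equation is \eqref{diffusion} with $\theta_n:=G_h^{-1}(u_n)\in V$.

Now test \eqref{diffusion} by $w:=\theta_n-p_J(\theta_n)\in V$. Since $u_n$ and $w$ are nondecreasing Lipschitz functions of $\theta_n$, we have $\nabla u_n\cdot\nabla w\geq0$, whence $(\theta_n,w)\leq(z_n,w)$. Also $(p_J(z_n),w)\leq(p_J(\theta_n),w)$, because $p_J(z_n)$ takes its values in~$J$. Therefore
\begin{equation*}
  \|w\|^2=(\theta_n-p_J(\theta_n),w)\leq(z_n-p_J(z_n),w)\leq d_J(z_n)\,\|w\|.
  \qedhere
\end{equation*}
\end{proof}

For later use we note that, as $\|\sigma_n\|\leq1$ and $\rho^*<\rho$,
\begin{equation}
  \|z_n-\theta_{n-1}\|\leq2\rho h.
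  \label{small}
\end{equation}

\section{Existence}
\label{EXIST}

We derive two estimates and then let $h$ tend to zero.

\step{First a priori estimate}
Take $M>0$ so large that $[-M,M]$ meets $I$, and consider the growing levels $m_n:=M(1+t_n)$. By \eqref{source},
\begin{equation*}
  (|y_n|-m_n)^+\leq(|\theta_{n-1}|-m_{n-1})^++\int_{t_{n-1}}^{t_n}(|f(t)|-M)^+\,dt
  \quad\text{a.e.\ in }\Omega.
\end{equation*}
We take norms and use the two lemmas with $J=[-m_n,m_n]$ to get
\begin{equation*}
  e_{m_n}(\theta_n)\leq e_{m_n}(z_n)\leq e_{m_n}(y_n)
  \leq e_{m_{n-1}}(\theta_{n-1})+\int_{t_{n-1}}^{t_n}e_M(f(t))\,dt.
\end{equation*}
As $e_m$ is nonincreasing in $m$, it follows that
\begin{equation*}
  e_{M(1+T)}(\theta_n)\leq e_M(\theta_0)+\int_0^Te_M(f(t))\,dt
  \quad\text{for }0\leq n\leq N.
\end{equation*}
The right-hand side does not depend on $n$ or $N$, and it tends to zero as $M\to\infty$ by dominated convergence. Thus, if $S$ denotes the closure in $H$ of the set of all $\theta_n$, for all $n$ and~$N$, then
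\begin{equation}
  \lim_{m\to\infty}\,\sup_{v\in S}e_m(v)=0.
  \label{tails}
\end{equation}
In particular, $S$ is bounded, since $\|v\|\leq m|\Omega|^{1/2}+e_m(v)$.

\step{Second a priori estimate}
We subtract $(\theta_{n-1},v)$ from both sides of \eqref{diffusion} and choose $v=w_n:=(u_n-u_{n-1})/h$. By \eqref{Gh}, $(\theta_n-\theta_{n-1})w_n\geq h\,w_n^2/L$. Hence \eqref{small} gives
\begin{equation*}
  \frac hL\,\|w_n\|^2+\frac12\,\|\nabla u_n\|^2-\frac12\,\|\nabla u_{n-1}\|^2
  \leq2\rho h\,\|w_n\|
  \leq\frac h{2L}\,\|w_n\|^2+2L\rho^2h.
\end{equation*}
We sum these inequalities. Since $\|\nabla u_0\|\leq L\|\nabla\theta_0\|$ and $\|u_n\|\leq L\|\theta_n\|\leq c$, we find
\begin{equation}
  \sum_{n=1}^Nh\,\|w_n\|^2+\max_{0\leq n\leq N}\|u_n\|_V^2\leq c.
  \label{energy}
\end{equation}

\step{Convergence}
Let $\theta^h,u^h,z^h,\sigma^h$ be the step functions equal to $\theta_n,u_n,z_n,\sigma_n$ on $(t_{n-1},t_n]$, with $\theta^h(0):=\theta_0$ and $u^h(0):=u_0$. By \eqref{energy}, the piecewise affine interpolant $\hat u^h$ of the $u_n$ is bounded in $H^1(0,T;H)\cap L^\infty(0,T;V)$. As $V$ is compactly embedded in~$H$, the Arzel\`a--Ascoli theorem gives a subsequence along which $\hat u^h$ converges in $C^0([0,T];H)$ to some $u\in H^1(0,T;H)\cap L^\infty(0,T;V)$. At all times we have $\|u^h-\hat u^h\|\leq c\,h^{1/2}$ by \eqref{energy}, and $\|u^h-G(\theta^h)\|=h\|\theta^h\|\leq c\,h$. So, along a further subsequence,
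\begin{align}
  &G(\theta^h)\to u\quad\text{in $H$, uniformly on }[0,T],
  \label{convG}\\
  &(u^h,\sigma^h)\to(u,\sigma)\quad\text{weakly star in }L^\infty(0,T;V\times H),
  \label{convweak}
\end{align}
for some~$\sigma$. To pass from $G(\theta^h)$ to $\theta^h$, we claim that for every $\eps>0$ there is $c_\eps$ with
\begin{equation}
  \|v-w\|\leq\bigl(2+|\Omega|^{1/2}\bigr)\eps+c_\eps\|G(v)-G(w)\|
  \quad\text{for all }v,w\in S.
  \label{inverse}
\end{equation}
Indeed, by \eqref{tails} we can fix $m$ such that $e_m\leq\eps$ on~$S$. By \eqref{hpG}, the quotient $|r-s|/|G(r)-G(s)|$ is continuous on the compact set $\{(r,s)\in[-m,m]^2:|r-s|\geq\eps\}$, hence bounded there by some $c_\eps>0$. Put $p:=p_{[-m,m]}$. The values $p(v)$ and $p(w)$ either coincide or both lie between $v$ and $w$, so that
\begin{equation*}
  |p(v)-p(w)|\leq\eps+c_\eps|G(p(v))-G(p(w))|\leq\eps+c_\eps|G(v)-G(w)|
  \quad\text{a.e.\ in }\Omega.
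\end{equation*}
Since $\|v-p(v)\|\leq\eps$ and $\|w-p(w)\|\leq\eps$, the claim follows.

By \eqref{convG} and \eqref{inverse}, the $\theta^h$ form a uniformly Cauchy sequence. Thus
\begin{equation}
  \theta^h\to\theta\quad\text{in $H$, uniformly on }[0,T],
  \label{convtheta}
\end{equation}
for some $\theta:[0,T]\to S$ with $\theta(0)=\theta_0$. We have $G(\theta)=u$ because $G$ is Lipschitz continuous. As $u\in C^0([0,T];H)$, inequality \eqref{inverse} also shows that $\theta\in C^0([0,T];H)$.

\step{Conclusion of the existence proof}
Fix $t\in(0,T]$ and $v\in V$, and let $n:=\lceil t/h\rceil$. Summing the first $n$ steps of \eqref{source}--\eqref{diffusion}, we get
\begin{equation*}
  (\theta^h(t)-\theta_0,v)=\int_0^{t_n}\bigl\{(f-\rho\sigma^h,v)-(\nabla u^h,\nabla v)\bigr\}\,ds.
\end{equation*}
The integrand is uniformly bounded and $t_n\to t$. Hence \eqref{convweak} and \eqref{convtheta} yield
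\begin{equation*}
  (\theta(t)-\theta_0,v)=\int_0^t\bigl\{(f-\rho\sigma,v)-(\nabla u,\nabla v)\bigr\}\,ds.
\end{equation*}
This proves that $\partial_t\theta\in L^\infty(0,T;V^*)$ and that \eqref{eq} holds.

It remains to identify $\sigma$. By \eqref{small}, $\|z^h(t)-\theta^h((t-h)^+)\|\leq2\rho h$. As $\theta$ is uniformly continuous, $z^h$ also converges uniformly to~$\theta$. For $v\in H$ and measurable $E\subset(0,T)$, Lemma~\ref{Feedback} gives
\begin{equation*}
  \int_E\bigl\{d_K(v)-d_K(z^h)-(\sigma^h,v-z^h)\bigr\}\,dt\geq0,
\end{equation*}
and in the limit the same holds with $\theta,\sigma$ in place of $z^h,\sigma^h$. Since $E$ is arbitrary and $v$ may run through a countable dense subset of $H$, we obtain $\sigma(t)\in\partial d_K(\theta(t))$ for almost all~$t$. So $(\theta,u,\sigma)$ satisfies \eqref{reg}--\eqref{init}.

\section{Proof of Theorem~\ref{Main}}
\label{GOAL}

We check that the solution just found has the remaining properties.

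\step{The distance inequality}
By \eqref{source}, $d_K(y_n)\leq d_K(\theta_{n-1})+\rho^*h$. Lemma~\ref{Diffusion} with $J=I$ and Lemma~\ref{Feedback} then give
\begin{equation*}
  d_K(\theta_n)\leq d_K(z_n)=(d_K(y_n)-\rho h)^+\leq(d_K(\theta_{n-1})-\delta h)^+.
\end{equation*}
Since $(a^+-b)^+=(a-b)^+$ for $b\geq0$, iteration yields
\begin{equation*}
  d_K(\theta_n)\leq\bigl(d_K(\theta_k)-\delta(t_n-t_k)\bigr)^+
  \quad\text{for }0\leq k\leq n\leq N.
\end{equation*}
Taking $k=\lceil s/h\rceil$ and $n=\lceil t/h\rceil$, we obtain \eqref{decay} from~\eqref{convtheta}.

\step{Conclusion}
The function $\psi:=d_K(\theta(\cdot))$ is continuous. By \eqref{decay}, if it vanishes at some time, then it vanishes at all later times. This proves~$i)$.

If $\psi(0)>0$, let $T^*$ be the first zero of $\psi$, with $T^*:=T$ if there is none. Then $T^*>0$, and $\theta(t)\in K$ whenever $T^*<t\leq T$. For $s\leq t<T^*$, the left-hand side of \eqref{decay} is positive, so the positive part on the right can be dropped. Therefore $t\mapsto\psi(t)+\delta t$ is nonincreasing on $[0,T^*)$, and by continuity on $[0,T^*]$. This gives \eqref{distr}, the strict decrease of $\psi$ on $[0,T^*]$, and the bound $\delta T^*\leq\psi(0)$. Thus $ii)$ holds as well.\qed

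\section{Appendix}
\label{APPENDIX}

We verify Lemma~\ref{Feedback}, omitting the index~$n$. Clearly $\|\sigma\|\leq1$. Put $\ell:=(d_K(y)-\rho h)^+$. If $d_K(y)\leq\rho h$, then $z=P_Ky$ and $\ell=0$. Otherwise, $\|\sigma\|=1$ and $z-P_Ky=\ell\sigma$. In both cases,
\begin{equation*}
  d_K(z)\leq\|z-P_Ky\|=\ell=(\sigma,z-P_Ky).
\end{equation*}
For every $v\in H$, the variational inequality for the projection gives $(\sigma,P_Kv-P_Ky)\leq0$, whence
\begin{equation*}
  d_K(v)\geq(\sigma,v-P_Kv)\geq(\sigma,v-P_Ky)=\ell+(\sigma,v-z).
\end{equation*}
The choice $v=z$ shows that $d_K(z)=\ell$, and then the same inequality says that $\sigma\in\partial d_K(z)$.

Finally, let $a\in I\cap J$. For almost every $x\in\Omega$, the number $z(x)$ lies between $p_I(y(x))$ and $y(x)$, hence between $a$ and~$y(x)$. As $a\in J$, it follows that $\operatorname{dist}(z(x),J)\leq\operatorname{dist}(y(x),J)$. Taking norms, we get $d_J(z)\leq d_J(y)$.\qed

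\begin{thebibliography}{99}

\bibitem{AB}
V. Acary, B. Brogliato,
Implicit Euler numerical scheme and chattering-free implementation of sliding mode systems,
{\it Systems Control Lett.} {\bf 59} (2010), 284--293.

\bibitem{BCGMR}
V. Barbu, P. Colli, G. Gilardi, G. Marinoschi, E. Rocca,
Sliding mode control for a nonlinear phase-field system,
{\it SIAM J. Control Optim.} {\bf 55} (2017), 2108--2133; arXiv:1506.01665.

\bibitem{BS}
H. Brezis, W.A. Strauss,
Semi-linear second-order elliptic equations in $L^1$,
{\it J. Math. Soc. Japan} {\bf 25} (1973), 565--590.

\bibitem{CGS}
P. Colli, G. Gilardi, J. Sprekels,
Constrained evolution for a quasilinear parabolic equation,
{\it J. Optim. Theory Appl.} {\bf 170} (2016), 713--734; arXiv:1602.07237.

\bibitem{CM}
P. Colli, D. Manini,
Sliding mode control for a generalization of the Caginalp phase-field system,
arXiv:1911.01481 (2019).

\bibitem{CP}
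P.L. Combettes, J.-C. Pesquet,
A proximal decomposition method for solving convex variational inverse problems,
{\it Inverse Problems} {\bf 24} (2008), 065014; arXiv:0807.2617.

\bibitem{DE}
J. Droniou, R. Eymard,
Uniform-in-time convergence of numerical methods for non-linear degenerate parabolic equations,
{\it Numer. Math.} {\bf 132} (2016), 721--766; arXiv:2003.09067.

\bibitem{Hri}
I. Hrinca,
Feedback exact controllability of the nonlinear diffusion equation with controller in coefficients,
preprint arXiv:2611.29131 (2026).

\bibitem{Mar}
G. Marinoschi,
Minimal time sliding mode control for evolution equations in Hilbert spaces,
{\it ESAIM Control Optim. Calc. Var.} {\bf 26} (2020), Paper No.~46.

\bibitem{MCB}
F. Miranda-Villatoro, F. Casta\~nos, B. Brogliato,
When proximal-point algorithms meet set-valued systems. An optimization point of view of discrete-time sliding modes,
preprint hal-04626631 (2024).

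\bibitem{Mor}
J.J. Moreau,
Evolution problem associated with a moving convex set in a Hilbert space,
{\it J. Differential Equations} {\bf 26} (1977), 347--374.

\bibitem{Tro}
H.F. Trotter,
On the product of semi-groups of operators,
{\it Proc. Amer. Math. Soc.} {\bf 10} (1959), 545--551.

\end{thebibliography}

\end{document}
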